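\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RD}{\operatorname{RD}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{problem}[definition]{Problem}

\title{Upper Bounds for the Resolvent Problem\\ with Small Accessory Irrationalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known ways of removing many parameters from the general polynomial of degree $n$ use auxiliary algebraic functions. The recent method of Reichstein and Scavia removes about $\sqrt{\ell}$ parameters when these functions have $\ell$ variables. We show that in every positive characteristic one can remove a constant multiple of $\sqrt{n\ell}$ parameters, uniformly for $1\le \ell\le n-2$. In particular, for large $n$, auxiliary functions of eight variables reach the Fano threshold about which Reichstein and Scavia ask over $\CC$.
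\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The classical formulas for the roots of a polynomial have two stages. One first adjoins accessory irrationalities and uses them to reach a normal form with few parameters, and one then solves the normal form. This leads to the following problem.

\begin{problem}\label{prob:main}
Suppose that the accessory irrationalities may be arbitrary compositions of algebraic functions of at most $\ell$ variables. To how few parameters can the general polynomial $z^n+a_1z^{n-1}+\cdots+a_n$ be reduced?
\end{problem}

We denote the answer by $\ed(n;\ell)$ (Definition \ref{def:ed}). Klein's resolvent problem, which allows only very simple accessory irrationalities, lies at one end of Problem \ref{prob:main}; see \cite{FKW}. Hilbert's problem lies at the other, since the resolvent degree $\RD(n)$ is the least $\ell$ with $\ed(n;\ell)\le \ell$.

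Over $\CC$, the factorial thresholds of Brauer \cite{Brauer75}, Wolfson \cite{Wolfson} and Sutherland \cite{Sutherland} were recently superseded by Reichstein and Scavia, who prove in \cite{RS} that
\[
\RD(n)\le n-2-\lfloor\sqrt{n-2}\rfloor \qquad (n\ge5).
\]
They also ask whether $\RD(n)\le n-r$ whenever $n>\binom r2$. This is the range in which the corresponding Tschirnhaus complete intersection is Fano. Their accessory irrationalities are large: removing $m$ parameters uses functions of about $m^2$ variables, however large $n$ is.

We show that in positive characteristic a large degree can compensate for small accessory irrationalities.

\begin{theorem}\label{thm:main} \textbf{(Key Properties of $\ed(n;\ell)$)}\\
Let the base field be algebraically closed of characteristic $p>0$, and let $n\ge5$.
\begin{enumerate}
\item For $1\le\ell\le n-2$, we have both
\[
\ed(n;\ell)\le n-2-\frac{\sqrt{(n-2)\ell}}{6}
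\qquad\text{and}\qquad
\ed(n;\ell)\le n-\sqrt{\frac{(n-2)\ell}{6}}+\frac{\ell}{2}.
\]
\item For $r\ge49$ and $n>\binom r2$, we have $\ed(n;8)\le n-r$.
\end{enumerate}
\end{theorem}

The constants do not depend on $p$, and $p$ may exceed $n$. The main interest is in the range $1\ll\ell\ll n$. There the number of parameters removed exceeds both $\sqrt n$ and $\ell$ by an unbounded factor. Theorem \ref{thm:groups} gives the corresponding bound for every nonabelian finite simple group with a self-dual absolutely irreducible representation.

Our results fall short of the central questions of the subject. The proof uses the additivity of the Frobenius map, so it does not improve the bound of \cite{RS} over $\CC$ or answer their question there. We prove no lower bounds, and we do not know whether the order $\sqrt{n\ell}$ is optimal.

\paragraph{Historical Remarks}
Our proof combines three existing ideas.

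The first is to solve equations successively, joining a known solution to a second one that is polar to it. This goes back to Sylvester \cite{Sylvester} and Brauer \cite{Brauer45}. Sutherland formulates it with iterated polar cones in \cite{Sutherland}, and our induction is closest to Leep's for quadratic forms \cite{Leep}.

The second is due to Reichstein and Scavia. If the Tschirnhaus transformation is restricted to a suitable small family, then the equations for it are defined over a field of small transcendence degree, and their degrees no longer matter.

The third is to use the invariants $\langle y,y^{(q^j)}\rangle$ attached to an invariant bilinear form. These occur in the equations of Deligne--Lusztig varieties \cite{DL,Lusztig}. Edens and Reichstein used the one with $j=1$ to bound the resolvent degree of finite symplectic and unitary groups \cite[Section 3]{ER}.

What makes the combination effective is Lemma \ref{lem:merge}. It merges two solutions of the first $b$ equations into a solution of about $b+\ell/4$ equations. The accessory function has at most $\ell$ variables, no matter how large $b$ is.

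\paragraph{Outline of the Paper}
Section \ref{sec:polars} introduces polar windows and proves the merging lemma. Section \ref{sec:bounds} iterates that lemma and deduces Theorem \ref{thm:main}. Section \ref{sec:comparison} compares the result with earlier bounds, and Section \ref{sec:appendix} lists numerical values.

\paragraph{Conventions}
\begin{enumerate}
\item Except when we discuss earlier work, $k$ is an algebraically closed field of characteristic $p>0$. All fields other than finite fields contain $k$, and transcendence degrees are taken over $k$.
\item We set $K_n=k(a_1,\dotsc,a_n)$, with the $a_i$ algebraically independent, and $f_n=z^n+a_1z^{n-1}+\cdots+a_n$.
\item For integers $a\le b$, the symbol $[a,b]$ denotes $\{a,a+1,\dotsc,b\}$.
\end{enumerate}

\section{Polar Windows}\label{sec:polars}

\subsection{Accessory Irrationalities}

We use the language of levels from \cite{Reichstein}; see \cite{FW} for background on resolvent degree.

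\begin{definition}\label{def:level} \textbf{(Closure at Level $\ell$)}\\
A field $K$ is \textbf{closed at level $\ell$} if it contains an algebraic closure of each intermediate field $k\subseteq F\subseteq K$ with $\trdeg F\le\ell$. For any $K$, we write $K^{(\ell)}$ for the smallest subfield of $\overline K$ that contains $K$ and is closed at level $\ell$.
\end{definition}

The field $K^{(\ell)}$ is the union of the finite towers over $K$ in which each step adjoins an element algebraic over a subfield of the preceding field of transcendence degree at most $\ell$. It is preserved by every $K$-automorphism of $\overline K$, so it is normal over $K$.

A field closed at level $\ell\ge1$ contains all roots of $z^m-a$ and of $z^p-z-a$ for each of its elements $a$. In particular, it is perfect and has no quadratic extension.

\begin{definition}\label{def:ed} \textbf{(The Function $\ed(n;\ell)$)}\\
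Let $K=K_n^{(\ell)}$. We define $\ed(n;\ell)$ to be the least $d$ for which there is a $K$-algebra isomorphism
\[
K[z]/(f_n)\cong K[z]/(z^n+b_1z^{n-1}+\cdots+b_n)
\]
with $\trdeg k(b_1,\dotsc,b_n)\le d$.
\end{definition}

\begin{lemma}\label{lem:solve} \textbf{(Forms with Few Parameters)}\\
Let $K$ be closed at level $\ell$. Consider $s$ homogeneous forms of positive degree in $s+1$ variables over $K$. If their coefficients generate a field of transcendence degree at most $\ell$, then they have a nonzero common zero in $K^{s+1}$.
\end{lemma}

\begin{proof}
They have a nonzero common zero over the algebraic closure of the coefficient field, and this closure lies in $K$.
\end{proof}

\subsection{Frobenius Pairings}\label{subsec:setup}

The following data are fixed through Subsection \ref{subsec:groups}:
\begin{itemize}
\item a nonabelian finite simple group $G$ and a power $q$ of $p$;
\item an absolutely irreducible $\FF_q[G]$-module $V$ of dimension $N\ge2$, with a nondegenerate $G$-invariant bilinear form $\langle\ ,\ \rangle$ that is symmetric or alternating;
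\item a field $K$ closed at level $\ell\ge1$, and a Galois field extension $L/K$ with group $G$.
\end{itemize}

Let $G$ act diagonally on $V\otimes_{\FF_q}L$, and put
\[
M=(V\otimes_{\FF_q}L)^G .
\]
By Galois descent, $M$ is a $K$-vector space of dimension $N$. The $L$-bilinear extension of $\langle\ ,\ \rangle$ takes values in $K$ on $M$.

Define $\sigma(v\otimes a)=v\otimes a^q$. Since $L$ is perfect, $\sigma$ is bijective. It commutes with $G$, so it restricts to a bijection of $M$, and $\langle\sigma u,\sigma v\rangle=\langle u,v\rangle^q$. We put $\varphi=\sigma^2$. Using only odd powers of $\sigma$ in the next definition lets us treat both kinds of form, and all primes, at once.

\begin{definition}\label{def:depth} \textbf{(Frobenius Pairings and Depth)}\\
For $j\in\ZZ$ and $u,v,y\in M$, set
\[
\beta_j(u,v)=\langle u,\sigma^{2j+1}v\rangle,\qquad h_j(y)=\beta_j(y,y).
\]
We say that $y$ has \textbf{depth at least $b$} if $h_0(y)=\cdots=h_{b-1}(y)=0$. For $e\ge0$, we write
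\[
U_e(y)=Ky+K\varphi y+\cdots+K\varphi^e y .
\]
\end{definition}

Each $\beta_j$ is additive in both arguments. The definitions give, for $c,d\in K$,
\begin{align}
\beta_j(c\,\varphi^iu,\ d\,\varphi^{i'}v)&=c\,d^{\,q^{2j+1}}\,\beta_{j+i'-i}(u,v)^{q^{2i}},\label{eq:shift}\\
\beta_{-1-j}(v,u)^{q^{2j+1}}&=\pm\beta_j(u,v).\label{eq:flip}
\end{align}
By \eqref{eq:flip}, a vector $y$ of depth at least $b$ satisfies $h_j(y)=0$ for all $j\in[-b,b-1]$.

Multiplying $y$ by $c\in K^\times$ changes neither its depth nor $U_e(y)$, and it multiplies $h_j(y)$ by $c^{1+q^{2j+1}}$. Since $K$ is closed under radicals, we can therefore arrange that $h_j(y)\in\{0,1\}$ for any one chosen $j\ge0$.

\begin{lemma}\label{lem:indep} \textbf{(Independence of Frobenius Iterates)}\\
If $y\in M$ is nonzero, then $y,\varphi y,\dotsc,\varphi^{N-1}y$ are linearly independent over $L$.
\end{lemma}

\begin{proof}
Let $W\subseteq V\otimes L$ be the $L$-span of all $\varphi^iy$ with $i\ge0$. Then $\varphi W\subseteq W$, and equality holds by dimension. Take coordinates from a basis of $V$. The reduced row echelon basis of $W$ is unique, so it is fixed by $\varphi$. Hence $W=W_0\otimes_{\FF_{q^2}}L$, where $W_0=W\cap(V\otimes\FF_{q^2})$.

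The space $W$ is $G$-stable because it is spanned by fixed vectors. As $G$ acts trivially on $\FF_{q^2}\subseteq k$, the space $W_0$ is a nonzero submodule of $V\otimes\FF_{q^2}$. Absolute irreducibility gives $\dim_LW=N$.

If $\varphi^my$ lies in the span of $y,\dotsc,\varphi^{m-1}y$, then that span is $\varphi$-stable and equals $W$. Thus $m\ge N$.
\end{proof}

\subsection{Windows and Merging}

\begin{definition}\label{def:window} \textbf{(Polar Windows)}\\
A \textbf{window} is a pair $(u,I)$, where $u\in M$ and $I$ is a finite interval of integers. A vector $z\in M$ is \textbf{polar} to $(u,I)$ if $\beta_j(u,z)=0$ for all $j\in I$. To \textbf{widen} $(u,[a,b])$ by $e$ is to replace it by $(u,[a,b+e])$.
\end{definition}

\begin{lemma}\label{lem:window} \textbf{(Key Properties of Windows)}
\begin{enumerate}
\item The vectors polar to $(u,I)$ form a $K$-subspace of $M$ of codimension at most $|I|$.
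\item If $z$ is polar to $(u,I)$ widened by $e$, then every vector of $U_e(z)$ is polar to $(u,I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $\beta_j(u,z)=0$ is equivalent to the linear condition $\langle\sigma^{-2j-1}u,z\rangle=0$. This proves the first claim. The second follows from \eqref{eq:shift} with $i=0$.
\end{proof}

From here through Subsection \ref{subsec:groups}, we fix integers $g$ and $e$ with
\begin{equation}\label{eq:ge}
1\le g<N,\qquad e=g-1,\qquad 4e\le\ell .
\end{equation}

\begin{lemma}\label{lem:start} \textbf{(The First Step)}\\
For each nonzero $x\in M$, the space $U_g(x)$ contains a nonzero vector of depth at least $g$.
\end{lemma}

\begin{proof}
Scale $x$ so that $h_0(x)\in\{0,1\}$, and put $y=\sum_{i=0}^gc_i\varphi^ix$. By \eqref{eq:shift},
\[
h_j(y)=\sum_{i,i'=0}^{g}c_i\,c_{i'}^{\,q^{2j+1}}\,h_{j+i'-i}(x)^{q^{2i}} .
\]
For $j\in[0,g-1]$, these are $g$ homogeneous forms in $g+1$ variables. The indices $j+i'-i$ lie in $[-g,2g-1]$. By \eqref{eq:flip}, all coefficients are therefore algebraic over $k(h_1(x),\dotsc,h_{2g-1}(x))$.

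We have $2g-1=2e+1\le\max\{1,4e\}\le\ell$, so Lemma \ref{lem:solve} gives a nonzero solution $(c_i)$. The resulting $y$ is nonzero by Lemma \ref{lem:indep}, because $g<N$.
\end{proof}

\begin{lemma}\label{lem:merge} \textbf{(Merging Lemma)}\\
Let $b\ge g$, and let $y,z\in M$ be nonzero vectors of depth at least $b$. Suppose that $z$ is polar to the window
\[
\bigl(y,\ [-b-2e-1,\ b+2e]\bigr).
\]
Then $U_e(y)+U_e(z)$ contains a nonzero vector of depth at least $b+g$.
\end{lemma}

\begin{proof}
If $y$ has depth at least $b+g$, we take $y$. Otherwise, let $a\ge0$ be the least index with $h_a(y)\ne0$, so that $a\in[b,b+e]$. Scale $y$ and $z$ so that $h_b(y),h_b(z)\in\{0,1\}$, and put
\[
w=\sum_{i=0}^ec_i\varphi^iy+\sum_{i=0}^ed_i\varphi^iz .
\]
We must arrange that $h_j(w)=0$ for $j\in[0,b+e]$ and that $w\neq0$.

For such $j$ and for $i,i'\in[0,e]$, the index $s=j+i'-i$ lies in $[-e,b+2e]$. Both $s$ and $-1-s$ belong to the interval of the given window. Hence $\beta_s(y,z)=0$, and $\beta_s(z,y)=0$ by \eqref{eq:flip}. All mixed terms in $h_j(w)$ vanish, which leaves
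\begin{equation}\label{eq:merge}
h_j(w)=\sum_{i,i'=0}^e\Bigl(c_i\,c_{i'}^{\,q^{2j+1}}\,h_{j+i'-i}(y)^{q^{2i}}+d_i\,d_{i'}^{\,q^{2j+1}}\,h_{j+i'-i}(z)^{q^{2i}}\Bigr).
\end{equation}

Since $e<b$, the values $h_s(y)$ and $h_s(z)$ vanish for $s\in[-e,b-1]$. Thus \eqref{eq:merge} is identically zero for $0\le j<b-e$. The remaining indices $j\in[b-e,b+e]$ give $2e+1$ homogeneous forms in the $2e+2$ variables $c_i,d_i$. Their coefficients lie in
\[
k\bigl(h_s(y),\,h_s(z)\ :\ b<s\le b+2e\bigr),
\]
which has transcendence degree at most $4e\le\ell$. Lemma \ref{lem:solve} gives a nonzero solution $(c_i,d_i)$.

It remains to show that $w\ne0$. If all $c_i$ vanish, this follows from Lemma \ref{lem:indep} applied to $z$. Otherwise, let $m$ be the largest index with $c_m\ne0$, and expand $\beta_{a-m}(y,w)$ by \eqref{eq:shift}.
\begin{itemize}
\item The term from $d_i\varphi^iz$ is a multiple of $\beta_{a-m+i}(y,z)$. It vanishes because $a-m+i\in[0,b+2e]$.
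\item For $i<m$, the term from $c_i\varphi^iy$ is a multiple of $h_{a-m+i}(y)$. It vanishes because $a-m+i\in[0,a-1]$.
\end{itemize}
Therefore $\beta_{a-m}(y,w)=c_m^{\,q^{2(a-m)+1}}h_a(y)\ne0$, and so $w\ne0$.
\end{proof}

\section{New Upper Bounds on $\ed(n;\ell)$}\label{sec:bounds}

\subsection{Iterated Merging}

Lemma \ref{lem:merge} requires its second vector to be polar to the first. The induction must therefore produce deep vectors subject to any prescribed collection of windows.

\begin{definition}\label{def:B} \textbf{(The Bounding Function)}\\
For integers $g,t\ge1$, set
\[
C(g,t)=(3g-1)\binom t2+(4g-1)(t-1),\qquad B(g,t)=C(g,t)+g+1 .
\]
\end{definition}

Observe that $B(g,t)>tg$ and $C(g,1)=0$. With $e=g-1$, we also have
\begin{equation}\label{eq:rec}
C(g,t+1)=C(g,t)+(2tg+4e+2)+(te+1).
\end{equation}

\begin{prop}\label{prop:iterate} \textbf{(Deep Vectors Polar to Given Windows)}\\
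Let $t\ge1$, and let $(u_\alpha,I_\alpha)$ be a finite, possibly empty, family of windows with
\begin{equation}\label{eq:budget}
C(g,t)+\sum_\alpha\bigl(|I_\alpha|+te+1\bigr)<N .
\end{equation}
Then some nonzero vector of $M$ has depth at least $tg$ and is polar to every $(u_\alpha,I_\alpha)$.
\end{prop}

\begin{proof}
We induct on $t$, for all families of windows at once.

Let $t=1$, and widen each window by $g=e+1$. By \eqref{eq:budget} and Lemma \ref{lem:window}(1), some nonzero $x$ is polar to all the widened windows. Lemma \ref{lem:start} gives a nonzero vector of depth at least $g$ in $U_g(x)$. It is polar to the original windows by Lemma \ref{lem:window}(2).

Now assume the claim for $t$, and take a family satisfying \eqref{eq:budget} for $t+1$. Let $\mathcal W$ be the family obtained by widening each window by $e$. Since
\[
(|I_\alpha|+e)+te+1=|I_\alpha|+(t+1)e+1,
\]
the family $\mathcal W$ satisfies \eqref{eq:budget} for $t$. Hence there is a nonzero $y$ of depth at least $b=tg$ that is polar to $\mathcal W$.

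Add to $\mathcal W$ the window $(y,[-b-2e-1,b+2e])$, whose interval has $2tg+4e+2$ elements. By \eqref{eq:rec}, the enlarged family still satisfies \eqref{eq:budget} for $t$. Hence there is a nonzero $z$ of depth at least $b$ that is polar to the enlarged family.

Lemma \ref{lem:merge} gives a nonzero $w\in U_e(y)+U_e(z)$ of depth at least $(t+1)g$. Both $y$ and $z$ are polar to $\mathcal W$, so $w$ is polar to the original windows by Lemma \ref{lem:window}.
\end{proof}

\subsection{Bounds for Finite Simple Groups}\label{subsec:groups}

\begin{lemma}\label{lem:descent} \textbf{(Descent from a Deep Vector)}\\
Suppose that $y\in M$ is nonzero and has depth at least $m$, where $m<N$. Then $L$ has a $G$-stable subfield $F'$ on which $G$ acts faithfully, with $\trdeg F'\le N-1-m$.
\end{lemma}

\begin{proof}
Write $y=(y_1,\dotsc,y_N)\in L^N$ in a basis of $V$. Let $F'$ be generated over $k$ by the ratios $y_i/y_j$ with $y_j\ne0$. Since $y$ is fixed by the diagonal action, each element of $G$ transforms the coordinates of $y$ by a matrix over $\FF_q$. Hence $F'$ is $G$-stable.

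Suppose that $\gamma\in G$ acts trivially on $F'$. Then its Galois action multiplies all coordinates of $y$ by one scalar. So $y$ is an eigenvector of the matrix of $\gamma$ on $V$. If every $\gamma$ acted trivially, then $V\otimes L$ would contain a line stable under the linear action of $G$, contrary to absolute irreducibility. As $G$ is simple, it acts faithfully on $F'$.

For $j\ge0$, regard $h_j(Y)=\langle Y,Y^{(q^{2j+1})}\rangle$ as a homogeneous polynomial on $\mathbb A^N_k$. Let $Z$ be the subscheme defined by $h_0,\dotsc,h_{m-1}$. Take $s$ transcendental over $L$. Then $sy$ is an $L(s)$-point of $Z$, and the differential of $h_j$ at this point is
\[
v\longmapsto s^{q^{2j+1}}\langle v,\varphi^j(\sigma y)\rangle .
\]
These $m$ linear forms are independent, by Lemma \ref{lem:indep} applied to $\sigma y$ and by nondegeneracy of the form. So $Z$ is smooth of dimension $N-m$ near the image of $sy$. Consequently,
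\[
1+\trdeg F'=\trdeg k(sy_1,\dotsc,sy_N)\le N-m .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:groups} \textbf{(Bounds for Finite Simple Groups)}\\
Let $G$, $V$, $N$, $\ell$ and $L/K$ be as in Subsection \ref{subsec:setup}. Let $g,t\ge1$ satisfy $4(g-1)\le\ell$ and $B(g,t)\le N$. Then there are a subfield $F\subseteq K$ and a $G$-Galois extension $F'/F$ with
\[
L\cong K\otimes_FF'\qquad\text{and}\qquad\trdeg F\le N-1-tg .
\]
\end{theorem}

\begin{proof}
The inequality $B(g,t)\le N$ gives $g\le tg<N$ and $C(g,t)<N$. In particular, \eqref{eq:ge} holds. Proposition \ref{prop:iterate}, applied to the empty family, gives a nonzero vector of depth at least $tg$.

Let $F'$ be the field supplied by Lemma \ref{lem:descent}, and put $F=(F')^G\subseteq K$. No nontrivial element of $G$ fixes $KF'$ pointwise, so $KF'=L$. The surjection $K\otimes_FF'\to L$ is an isomorphism, because both sides have dimension $|G|$ over $K$.
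\end{proof}

\subsection{Bounds for the General Polynomial}

The following lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:heart} \textbf{(The Deleted Permutation Module)}\\
For $n\ge5$, there is an absolutely irreducible $\FF_p[A_n]$-module of dimension $n-1$ or $n-2$ with a nondegenerate invariant symmetric form.
\end{lemma}

\begin{proof}
Let $S\subseteq\FF_p^n$ consist of the vectors with coordinate sum zero, and let $D$ be the line of constant vectors. The dot product on $S$ has radical $S\cap D$. It therefore induces a nondegenerate form on $V=S/(S\cap D)$.

For absolute irreducibility, it suffices to show that an $A_n$-stable subspace $W\subseteq k^n$ containing a nonconstant vector $v$ contains $S\otimes k$. After renumbering, $u=v-(1\,2\,3)v\in W$ is nonzero and supported on $\{1,2,3\}$. Say $u_1\ne0$.

The transposition $(4\,5)$ fixes $u$, so $(1\,4)u=(1\,4)(4\,5)u$ lies in $W$. Hence $W$ contains $u-(1\,4)u=u_1(\mathbf e_1-\mathbf e_4)$. By double transitivity, $W$ contains every $\mathbf e_i-\mathbf e_j$.
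\end{proof}

\begin{theorem}\label{thm:poly} \textbf{(Upper Bounds on $\ed(n;\ell)$)}\\
Let $n\ge5$ and $\ell,g,t\ge1$. If $4(g-1)\le\ell$ and $n\ge B(g,t)+2$, then
\[
\ed(n;\ell)\le n-2-tg .
\]
\end{theorem}

\begin{proof}
Let $K=K_n^{(\ell)}$, and let $L$ be the splitting field of $f_n$ over $K$. Since $K/K_n$ is normal, $\operatorname{Gal}(L/K)$ is a normal subgroup of $S_n$. Since $K$ has no quadratic extension, this subgroup is trivial or equal to $A_n$.

In the first case, $K[z]/(f_n)\cong K^n$ is generated by any element with distinct coordinates in $k$. Then $\ed(n;\ell)=0\le n-2-tg$.

In the second case, apply Theorem \ref{thm:groups} to the module of Lemma \ref{lem:heart}, whose dimension satisfies $B(g,t)\le N\le n-1$. We obtain an $A_n$-extension $F'/F$ inside $L$ with $L=K\otimes_FF'$ and $\trdeg F\le n-2-tg$. A primitive element of $(F')^{A_{n-1}}$ over $F$ generates $L^{A_{n-1}}\cong K[z]/(f_n)$ over $K$. Its minimal polynomial has degree $n$ and coefficients in $F$.
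\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Definition \ref{def:B} gives
\[
B(g,t)\le2g+3g\binom t2+4g(t-1)=\tfrac12g(3t^2+5t-4).
\]
For $t\ge1$, it follows that
\begin{equation}\label{eq:estimates}
B(g,t)\le\tfrac32g(t+1)^2,\qquad B(g,t+1)\le\tfrac12g(3t^2+11t+4)\le9gt^2 .
\end{equation}

For the first statement, put $\nu=n-2\ge3$ and $g=\lfloor\ell/4\rfloor+1$. Then $\ell/4<g\le\ell/4+1$ and $B(g,1)=g+1\le\nu$. Let $t$ be maximal with $B(g,t)\le\nu$. Theorem \ref{thm:poly} gives $\ed(n;\ell)\le n-2-tg$.

By maximality, $\nu<B(g,t+1)$. Hence \eqref{eq:estimates} gives both $\nu<9gt^2$ and $\nu<\frac32g(t+2)^2$. These imply, respectively,
\[
tg>\frac{\sqrt{\nu g}}3>\frac{\sqrt{\nu\ell}}6
\qquad\text{and}\qquad
tg>\sqrt{\frac{2\nu g}3}-2g>\sqrt{\frac{\nu\ell}6}-\frac\ell2-2 .
\]
The two asserted bounds follow.

For the second statement, take $\ell=8$, $g=3$ and $t=\lceil(r-2)/3\rceil\le r/3$. Then
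\[
B(3,t)+2=4t^2+7t-5\le\frac{4r^2}9+\frac{7r}3-5\le\binom r2+1 .
\]
The last inequality is equivalent to $r^2-51r+108\ge0$, which holds for $r\ge49$. Theorem \ref{thm:poly} gives $\ed(n;8)\le n-2-3t\le n-r$.
\end{proof}

\section{Comparison with Prior Bounds}\label{sec:comparison}

The earlier asymptotic bounds discussed here are stated over $\CC$, whereas ours hold in positive characteristic.

\begin{remark} \textbf{(The Method of Reichstein and Scavia)}\\
The argument of \cite[Remark 3.2]{RS} removes $m$ coefficients using accessory functions of at most $m^2-m$ variables. For a given $\ell$, it saves about $\sqrt\ell$ parameters. The quadratic cost arises because degrees multiply when a polynomial transformation is substituted into a power sum.

Theorem \ref{thm:main} differs for two reasons. First, Frobenius exponents add in \eqref{eq:shift}, so a single step saves a constant multiple of $\ell$. Second, the conditions that let us merge two solutions are linear. The steps can therefore be nested to a height of order $\sqrt{n/\ell}$ before the ambient dimension is exhausted.
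\end{remark}

\begin{remark} \textbf{(Polar Methods)}\\
The methods of Hamilton and Sylvester also use small accessory irrationalities, but their thresholds for removing $m$ terms are doubly exponential in $m$. The factorial thresholds of \cite{Brauer75,Wolfson,Sutherland} are obtained by allowing accessory functions of nearly $n$ variables. For fixed $g$ and $\ell=\max\{1,4(g-1)\}$, the threshold in Theorem \ref{thm:poly} for removing $m$ parameters is
\[
\frac{3g-1}{2g^2}\,m^2+O(m).
\]
Its leading coefficient tends to zero as $\ell$ grows.
\end{remark}

\begin{remark} \textbf{(Earlier Work in Positive Characteristic)}\\
Edens and Reichstein bound the resolvent degree of $\operatorname{Sp}_N(q)$ and $\operatorname{U}_N(q)$ by $\max\{N-2,\RD(q+1)\}$ in \cite[Section 3]{ER}. Their argument corresponds to finding a vector of depth at least one by solving an equation of degree $q+1$. Proposition \ref{prop:iterate} reaches depth of order $\sqrt{N\ell}$, with no dependence on $q$.
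\end{remark}

\section{Appendix: Explicit Bounds}\label{sec:appendix}

The first three rows give a value of $n$ from which $\ed(n;\ell)\le n-r$ holds in every positive characteristic. They come from Theorem \ref{thm:poly} with $g=\ell/4+1$ and $t=(r-2)/g$. The last two rows give the threshold for $\RD(n)\le n-r$ over $\CC$ proved in \cite{RS}, and the Fano threshold about which that paper asks.

\begin{center}
\begin{tabular}{|l|r|r|}
\hline
 & $r=122$ & $r=1202$\\
\hline
$\ell=4$ & 9,268 & 902,698\\
$\ell=8$ & 6,675 & 642,795\\
$\ell=44$ & 2,013 & 177,918\\
\hline
$(r-2)^2+2$ & 14,402 & 1,440,002\\
$\binom r2+1$ & 7,382 & 721,802\\
\hline
\end{tabular}
\end{center}

\end{document}
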